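\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\vc}{\mathrm{vc}^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\st}{st}
\title{The Optimal Exponent for Distal Regularity in Continuous Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exponent in the distal regularity lemma for metric structures.
In any distal theory, the partition of each sort can be taken to have $\delta^{-d-o(1)}$ pieces, where $d$ is the VC-codensity of the sort, and no smaller exponent works for all predicates. This is new in classical logic as well.

For o-minimal expansions of fields we remove the $o(1)$, by proving a cutting lemma with $O(\delta^{-d})$ uniformly definable cells in every dimension $d$.
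\end{abstract}
\maketitle

\section{Introduction}
This article concerns the size of regularity partitions in distal theories.
Chernikov and Starchenko \cite{CS} showed that a definable hypergraph in a distal structure can be cut into polynomially many boxes, almost all of them complete or empty.
Anderson \cite[Theorem 5.5]{A} extended this to continuous logic: a definable predicate $\phi(x_1,\dots,x_n)$ admits a grid of $O(\delta^{-C})$ boxes such that those on which $\phi$ varies by more than $\eps$ have total measure at most $\delta$.
There $C$ is unspecified, and depends on both $\phi$ and $\eps$.
(For subsequent progress on the other subject of \cite{A}, generic stability, see \cite{CGH}.)

The right exponent is known for semialgebraic hypergraphs in $\mathbb R^d$.
Rubin \cite{R} obtained $\delta^{-d-o(1)}$ pieces in each coordinate, and Tidor and Yu \cite{TY} obtained the optimal $O(\delta^{-d})$.
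Both use polynomial partitioning, which rests on B\'ezout's theorem.
In other structures, explicit bounds come from the cutting lemma of Chernikov, Galvin and Starchenko \cite{CGS}, applied to a distal cell decomposition.
In dimension $d\geq2$, the decompositions of \cite{CGS,A0} have exponent $2d-2$ in o-minimal expansions of groups, $2d-1$ in weakly o-minimal theories, and $3d-2$ in $\mathbb Q_p$.

Counting types gives a lower bound for the exponent.
Say that a set of points is \emph{$\eps$-separated} by some functions if any two of the points are given values more than $\eps$ apart by one of the functions.
The \emph{VC-codensity} $\vc(x)$ is the infimum of those $d$ such that, for every definable predicate $\phi(x;y)$ and $\eps>0$, sets that are $\eps$-separated by $m$ instances $\phi(x;b)$ have size $O(m^d)$.
In a classical theory, this is the supremum of the dual VC-densities of the formulas $\phi(x;y)$.
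We show that this lower bound is the true exponent in every distal theory.

\subsection*{Overview and Results}
Section \ref{sec_cut} reduces regularity to cuttings, and Section \ref{sec_vc} constructs cuttings of every exponent above $\vc(x)$. Together they give our main result.

\begin{thm}\label{thm_main}
Let $T$ be a distal metric theory, $\phi(x_1,\dots,x_n;y)$ a definable predicate, $\eps>0$, and $C_i>\vc(x_i)$ for each $i$. There is $c$ such that the following holds.
For all $M\vDash T$, $b\in M^y$, $0<\delta<1$, and $\mu_i\in\mathfrak M_{x_i}(M)$ with $\mu_i$ generically stable for $i<n$, the predicate $\phi(x_1,\dots,x_n;b)$ has an $(\eps,\delta)$-distal regularity grid partition $\bigotimes_iP_i$ with
$$|P_i|\leq c\,\delta^{-C_i}\quad\text{for every }i.$$
It can be chosen definable or constructible.
Conversely, if $C_1<\vc(x_1)$, the bound on $|P_1|$ fails for some $\phi(x_1,x_2)$ and $\eps$, even for finitely supported measures.
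\end{thm}

By the VC-density bounds of \cite{ADHMS}, in dimension $d$ this gives exponent $d+o(1)$ in weakly o-minimal theories and at most $2d-1+o(1)$ in $\mathbb Q_p$.
In Section \ref{sec_omin}, a separate geometric argument reaches the endpoint.

\begin{thm}\label{thm_omin}
If $T$ is an o-minimal expansion of the theory of real closed fields, Theorem \ref{thm_main} holds with $C_i=|x_i|$.
The pieces of $P_i$ can be taken to be instances of one formula, independent of $\delta$.
\end{thm}

This extends the optimal dependence on $\delta$ in \cite{TY} to all o-minimal fields. Unlike theirs, our partitions depend on the relation, and we do not track its complexity.

The underlying cutting lemma, Theorem \ref{thm_omin_cut}, also partitions $M^d$ into $O(m^d)$ uniformly definable cells compatible with any $m$ members of a definable family.
For semialgebraic sets, vertical decomposition gives $m^{2d-4+o(1)}$ cells when $d\geq4$, and polynomial partitioning gives a decomposition of size $m^{d+o(1)}$; see \cite{AAEZ,AES}.
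Our cells are not those of the vertical decomposition.

Outside o-minimal fields, we do not know whether an $O(m^d)$ bound on separated sets always gives $O(\delta^{-d})$ pieces. Our proof of Theorem \ref{thm_main} gives no effective value of $c$.

\section{Cuttings and Regularity}\label{sec_cut}
In this section, we set up cells in continuous logic and relate cuttings to regularity.
Throughout, $T$ is a complete distal theory with monster model $\mathcal U$, predicates are definable and $[0,1]$-valued, and logarithms are binary.
We code finitely many predicates by one when convenient, and tacitly pad parameter sets to have at least two elements.

Following \cite{A}, finite partitions of unity $P_i$ on $S_{x_i}(M)$ form an \emph{$(\eps,\delta)$-distal regularity grid partition} if
$\sum\prod_i\int\pi_i\,d\mu_i\leq\delta$,
where the sum is over those $(\pi_i)\in\prod_iP_i$ such that $\phi$ varies by more than $\eps$ on $\prod_i\{\pi_i>0\}$.
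It is \emph{definable} if the pieces are continuous, and \emph{constructible} if they are indicators of Boolean combinations of closed sets.

\subsection{Cells and Brackets}
\begin{defn}
A \emph{$\psi$-cell} is an instance $\psi(x;e)$. Its \emph{support} is $\{\psi(x;e)>0\}$ and its \emph{core} is $\{\psi(x;e)=1\}$.
Given $\phi(x;y)$, a parameter $b$ \emph{$\eps$-crosses} the cell if $\phi(x;b)$ varies by more than $\eps$ on its support.

An \emph{$(\eps,\delta)$-cutting} for a measure $\nu(y)$ is a finite family of cells whose cores cover, each $\eps$-crossed by a set of $\nu$-measure at most $\delta$.
We say $x$ \emph{has cuttings of exponent $C$} if for all $\phi(x;y)$ and $\eps$ there are $\psi,c$ such that, for every model $M$ and $0<\delta<1$, every finitely supported probability measure on $M^y$ has an $(\eps,\delta)$-cutting by at most $c\delta^{-C}$ $\psi$-cells over $M$.
\end{defn}

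Write $\psi^\eps=\eps^{-1}\max(0,\psi-1+\eps)$. It has the same cores as $\psi$, and supports $\{\psi>1-\eps\}$.
The \emph{envelopes} of $\phi$ over $\psi$ are the predicates
$$\phi^+(z;y)=\sup_x\min(\psi(x;z),\phi(x;y)),\qquad \phi^-(z;y)=\inf_x\max(1-\psi(x;z),\phi(x;y)).$$
They satisfy
\begin{equation}\label{eq_env}
\phi^-(e;b)-(1-\psi(a;e))\leq\phi(a;b)\leq\phi^+(e;b)+(1-\psi(a;e)).
\end{equation}
Also, $\phi^+(e;b)$ is at most the supremum of $\phi(x;b)$ on the support of $\psi(x;e)$, and $\phi^-(e;b)$ is at least its infimum there.

\begin{fact}[{Strong honest definitions, \cite[Section 5]{A1}}]\label{fact_shd}
For all $\phi(x;y)$ and $\eps>0$ there is $\psi(x;y_1,\dots,y_r)$ such that for every finite $B$ with $|B|\geq2$, every point lies in the core of a cell $\psi(x;e)$, with $e\in B^r$, that no $b\in B$ $\eps$-crosses.
\end{fact}
To obtain this form, approximate a strong honest definition within $\eps/8$ by a predicate $\theta$ using finitely many copies of $y$. Let $\psi$ be a continuous function of $\theta$ that is $1$ when $\theta\leq\eps/8$ and $0$ when $\theta\geq\eps/4$.
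Taking minima handles finitely many $\phi$ at once. For a formula in a classical theory, $\psi$ can be a formula.

\begin{fact}[{\cite[Sections 2, 3 and 5]{A}}]\label{fact_smooth}
In a distal theory, finitely many generically stable measures have a unique product measure, which is generically stable.
If $\nu(y)$ is generically stable over $M$, then for each $\chi(y;z)$ and $\delta>0$ there is a finitely supported $\nu'$ on $M^y$ with $|\int\chi(y;e)\,d\nu-\int\chi(y;e)\,d\nu'|\leq\delta$ for all $e$.
\end{fact}

The first part of the next lemma is known \cite{Cl,CGS,A}. The second adapts the test sets of \cite{Ma}.

\begin{lem}\label{lem_bracket}
For all $\phi(x;y)$ and $\eps>0$ there are predicates $\psi,\Phi^+,\Phi^-$ and an integer $A\geq2$ as follows. Let $\lambda$ be a measure of mass at most $1$ on a finite set $Y$, and let $0<\eta\leq1/2$.
\begin{enumerate}[(i)]
\item There is an $(\eps,\eta)$-cutting for $\lambda$ by at most $\eta^{-A}$ $\psi$-cells with parameters from $Y$.
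\item There is a map $f$ from $Y$ to tuples from $Y$, with at most $\eta^{-A}$ values, such that $\Phi^-(x;f(b))\leq\phi(x;b)\leq\Phi^+(x;f(b))$ for all $b\in Y$, and for every $a$,
$$\lambda\{b:\Phi^+(a;f(b))-\Phi^-(a;f(b))>3\eps\}\leq\eta.$$
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $\lambda$ has mass $1$. Take $m$ independent samples from $\lambda$.
The probability that some $r$-tuple of them defines a cell that is $\eps$-crossed with measure greater than $\eta$, but by no sample, is $O(m^r(1-\eta)^{m-r})$.
This is less than $1$ for some $m=\eta^{-O(1)}$, so Fact \ref{fact_shd} gives (i).

For (ii), apply Fact \ref{fact_shd} in the variable $y$ to the envelopes $\phi^\pm(e;y)$, where $e$ ranges over this cutting.
For each $b$ we get a cell $\theta(y;f(b))$ with $b$ in its core, on whose support every $\phi^\pm(e;y)$ varies by at most $\eps$.
Let $\Phi^\pm$ be the envelopes of $\phi$ over $\theta$. They bracket $\phi$ by (\ref{eq_env}).
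Given $a$, choose $e$ with $\psi(a;e)=1$.
On the support of $\theta(y;f(b))$, the function $\phi(a;y)$ lies between $\phi^-(e;b)-\eps$ and $\phi^+(e;b)+\eps$.
These differ by at most $3\eps$ unless $b$ $\eps$-crosses $\psi(x;e)$.
\end{proof}

\subsection{Regularity by way of Cuttings}
\begin{lem}\label{lem_reg}
If each $x_i$ has cuttings of exponent $C_i$, then the upper bound of Theorem \ref{thm_main} holds with these exponents.
Without this hypothesis, it holds for some $C_i$ depending on $\phi,\eps$.

In either case, $P_i$ comes from $O(\delta^{-C_i})$ cells of one predicate independent of $\delta$. It can be either a definable partition of unity with the same supports as these cells, or the result of making their cores disjoint.
\end{lem}
\begin{proof}
First we extend cuttings to generically stable $\nu$.
Let $\psi$ give cuttings for $\phi,\eps$. Let $\chi(y;z)$ be a continuous function of $\phi^+-\phi^-$ that is $0$ below $\eps$ and $1$ above $2\eps$.
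Take $\nu'$ from Fact \ref{fact_smooth} and an $(\eps,\delta)$-cutting for $\nu'$.
Each of its parameters $e$ has $\int\chi(y;e)\,d\nu\leq2\delta$. By (\ref{eq_env}), the cells $\psi^\eps(x;e)$ form a $(4\eps,2\delta)$-cutting for $\nu$.
We can also cut two predicates at once, by coding them as one and averaging the two corresponding measures.

Put $\eps'=\eps/4n$ and $\Phi_n^\pm=\phi$. For $i=n,\dots,1$, let $\psi_i(x_i;z_i)$ give cuttings in $x_i$, with tolerance $\eps'$, for both of
$$\Phi_i^\pm(x_1,\dots,x_i,z_{i+1},\dots,z_n;y).$$
Let $\Phi_{i-1}^+$ be the upper envelope of $\Phi_i^+$ over $\psi_i$, and $\Phi_{i-1}^-$ the lower envelope of $\Phi_i^-$.

Draw $(a_1,\dots,a_n)$ from a product measure of the $\mu_i$. We define random parameters $e_n,\dots,e_1$, each with finitely many values.
Suppose $e_n,\dots,e_{i+1}$ are defined.
The law of $(a_1,\dots,a_{i-1},e_{i+1},\dots,e_n,b)$ is a product of $\mu_1,\dots,\mu_{i-1}$ and finitely supported measures, so it is generically stable.
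Choose an $(\eps',\delta/n)$-cutting for it.
Let $P_i=(\pi_{i,e})_e$ be obtained from the cells $\psi_i^{\eps'}(x_i;e)$, either by dividing them by their sum or by making their cores disjoint.
Using fresh randomness, let $e_i=e$ with probability $\pi_{i,e}(a_i)$.

With probability at least $1-\delta$, no chosen cell is $\eps'$-crossed by the corresponding parameter tuple.
In that event, passing from $\Phi_i^+$ to $\Phi_{i-1}^+$ raises the value by at most $\eps'$, and symmetrically for $\Phi^-_i$.
Hence $\Phi_0^+(\bar e;b)-\Phi_0^-(\bar e;b)\leq2n\eps'$.
For any such $\bar e$, (\ref{eq_env}) shows that $\phi$ varies by at most $4n\eps'=\eps$ on $\prod_i\{\pi_{i,e_i}>0\}$.
As $\bar e$ has probability $\prod_i\int\pi_{i,e_i}\,d\mu_i$, this is the required partition.
For the second assertion, use the cuttings of Lemma \ref{lem_bracket}(i).
\end{proof}

\begin{lem}\label{lem_lower}
Suppose $K$ points are $\eps$-separated by $\phi(x_1,b_1),\dots,\phi(x_1,b_m)$.
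For the uniform measures on the points and on the $b_j$, every $(\eps,1/2m)$-distal regularity grid partition has $|P_1|\geq K/2$.
\end{lem}
\begin{proof}
Suppose the support of $\pi\in P_1$ contains two of the points, separated by $b_j$.
Then $\pi$ forms an inhomogeneous box with every $\pi'\in P_2$ such that $\pi'(b_j)>0$, and these $\pi'$ have total integral at least $1/m$.
So such $\pi$ have total integral at most $1/2$. Every other piece of $P_1$ has integral at most $1/K$.
\end{proof}

\section{Cuttings from VC-Codensity}\label{sec_vc}
In this section, we prove the following. With Lemmas \ref{lem_reg} and \ref{lem_lower}, it implies Theorem \ref{thm_main}.

\begin{thm}\label{thm_cut}
In a distal theory, $x$ has cuttings of every exponent $C>\vc(x)$.
\end{thm}

We show that a failure of the theorem yields an approximate product of separated sets whose growth rates sum to more than $\vc(x)$.
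This is not yet a contradiction, since the factors may be separated by very different numbers of instances.
We then shrink the factors to a common scale, losing almost none of their rates.

Fix $X=\mathcal U^x$ and $d=\vc(x)<\infty$, and write $\rho_{\chi,\Sigma}(a,a')=\max_{b\in\Sigma}|\chi(a;b)-\chi(a';b)|$.

\subsection{Rounding, Blocks and Products}
To round approximate types, we use the exponential shifts of \cite{MPX}.

\begin{lem}\label{lem_round}
For all $\chi$ and $\tau,\gamma>0$ there is $\tau'>0$ such that the following holds for large $\ell$ and $|\Sigma|\leq2^\ell$, with $\rho=\rho_{\chi,\Sigma}$.
There is a map $c:X\to X$ with at most $2^{(d+1)\ell}$ values such that $\rho(a,c(a))\leq\tau$ for all $a$, and $c$ takes at most $2^{\gamma\ell}$ values on each ball of radius $\tau'$.
\end{lem}
\begin{proof}
Take a $\tau/2$-net of size at most $2^{(d+1)\ell}$. Give its points $p$ independent exponential variables $\xi_p$ of rate $\alpha=2(d+2)\ell/\tau$.
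With probability tending to $1$, all are at most $\tau/2$.
Let $c(a)$ minimize $\rho(a,p)-\xi_p$, so that $\rho(a,c(a))\leq\tau$.

On the $2\tau'$-ball about a fixed $a$, the map $c$ only takes values $p$ for which $\rho(a,p)-\xi_p$ is within $4\tau'$ of the minimum.
Condition on the $(s+1)$st smallest of these numbers and on which $s$ points give smaller ones.
By memorylessness, more than $s$ points qualify with probability at most $(1-e^{-4\alpha\tau'})^s$.
Choose $\tau'$ with $e^{4\alpha\tau'}\leq2^{\gamma\ell/2}$, put $s=\lfloor2^{\gamma\ell}\rfloor$, and take a union bound over $a$ in a $\tau'$-net.
\end{proof}

For the rest of the section, we work in a nonstandard universe whose saturation exceeds the number of predicates and $2^{\aleph_0}$, and write $X$ for its extension.
Predicates and the constants in $O(\cdot)$ are standard, while sets and maps are internal.
Both $s\ll t$ and $s=o(t)$ mean that $s/t$ is infinitesimal.
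By the definition of $d$, for infinite $\ell$:
\begin{equation}\label{eq_vc}
\parbox{0.82\textwidth}{a set that is $\tau$-separated, for a standard $\tau>0$, by $2^{\ell+o(\ell)}$ instances of finitely many predicates has size at most $2^{d\ell+o(\ell)}$.}
\end{equation}
A parameter is \emph{over} $\Sigma$ if it is a tuple, of standard length, of elements of $\Sigma$.
Write $a\approx_\Sigma a'$ if every predicate with parameters over $\Sigma$ takes infinitely close values at $a$ and $a'$.

\begin{defn}
A \emph{block} of infinite integer \emph{length} $\ell$ is a hyperfinite $A\subseteq X$, together with $\chi$, a standard $\tau>0$, and $\Sigma$ with $|\Sigma|\leq2^\ell$, such that the instances $\chi(x;b)$, $b\in\Sigma$, $\tau$-separate $A$.
Its \emph{rate} is $\st(\log|A|/\ell)$, which we require to be positive.

A \emph{product in $X_0\subseteq X$} consists of a standard number $k\geq1$ of blocks $(A_i,\Sigma_i,\ell_i)$, a set $E\subseteq\prod_iA_i$ of density at least $2^{-\kappa}$ for some $1\leq\kappa\ll\min_i\ell_i$, and a map $g:E\to X_0$ such that $g(\bar a)\approx_{\Sigma_i}a_i$ for all $i$.
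Its \emph{rate} is the sum of the rates of its blocks.
A block or product is \emph{over $Y$} if all its separating parameters are.
\end{defn}

By (\ref{eq_vc}), a block has rate at most $d$.

\begin{lem}\label{lem_factors}
A product has at most $2d$ blocks.
\end{lem}
\begin{proof}
Choose $\kappa\ll m\ll\min_i\ell_i$. By averaging, there are subsets of the $A_i$ of size $2^m$ whose Cartesian product contains at least $2^{km-\kappa}$ elements of $E$.
Each subset is separated by $2^{2m}$ instances, one for each pair. These instances also separate the images under $g$, so $k\leq2d$ by (\ref{eq_vc}).
\end{proof}

\subsection{Finding Products}
\begin{lem}\label{lem_split}
For all $\phi(x;y)$ and standard $\eps>0$ there is a predicate $\psi$ as follows.
Let $\nu$ be a probability measure on a hyperfinite set $Y$, let $1\ll h\ll n$ be integers, and let $0<u'<u$ be standard.
There is a family $\mathcal E$ of $2^{O(n)}$ $\psi$-cells over $Y$, each $9\eps$-crossed with measure at most $2^{-n}$, such that for every nonempty hyperfinite $X_0\subseteq X$, one of the following holds:
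\begin{enumerate}[(a)]
\item some core in $\mathcal E$ contains at least $2^{-un}|X_0|$ points of $X_0$;
\item there is a product in $X_0$, over $Y$, of rate at least $u'$, whose lengths are standard multiples of $h$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $\Phi^\pm$ and $A$ from Lemma \ref{lem_bracket}, and put $\zeta=\max(0,\Phi^+-\Phi^-)$.
Let $\psi$ be given by Fact \ref{fact_shd} for $\Phi^\pm$ and $\eps$. Fix the standard constants
$$\gamma=\frac{u-u'}7,\quad\beta=\frac\gamma{2d+5},\quad k=\Big\lceil\frac{3u^2}{\beta\gamma}\Big\rceil,\quad q=\Big\lceil\frac{3u}\gamma\Big\rceil,\quad L=Aq,\quad\tau=\frac\eps L.$$
Put $B=2^h$, and let $N$ be least with $(L/B)^N\leq2^{-n}$. Then $N$ is infinite and $Nh=n+o(n)$.

\smallskip\noindent\emph{Step 1: a tree of parameter sets.}
This is a form of chaining with brackets, as in \cite{D}.
We build a tree whose nodes carry a \emph{time} $t$ and a set $D\subseteq Y$ with $\nu(D)\leq B^{-t}$. The root carries $0$ and $Y$. Nodes with $t\geq N$ are leaves.

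At any other node, apply Lemma \ref{lem_bracket}(ii) to $\lambda=B^t\nu|_D$ with $\eta=B^{-q}$. We get a map $f$ whose image $F_D$ has size at most $B^L$.
For $q\leq j\leq L$, choose $\Sigma^j\subseteq F_D$ of size at most $B^{j+1}$, with $\Sigma^L=F_D$, such that
\begin{equation}\label{eq_sample}
\rho_{\zeta,\Sigma^j}(a,a')\leq\tau/4\ \Longrightarrow\ \lambda\{b:|\zeta(a;f(b))-\zeta(a';f(b))|>\tau\}\leq B^{-j}/2.
\end{equation}
To do so, take a $\tau/8$-net for $\rho_{\zeta,F_D}$ of size $2^{O(h)}$.
For each pair of net points, consider the set of $b$ at which their values differ by more than $\tau/2$.
By a union bound, some sample of size $B^{j+1}$ meets all such sets of measure greater than $B^{-j}/2$. Its image under $f$ satisfies (\ref{eq_sample}).

Let $c_j$ be given by Lemma \ref{lem_round} for $\zeta$ and $\Sigma^j$, with $\tau/4$, $\gamma/2k$ and $(j+1)h$ in place of $\tau$, $\gamma$ and $\ell$. For $a\in X$, put $U_q=\emptyset$ and
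$$U_j=\{b\in D:\zeta(c_j(a);f(b))>3\eps+2j\tau\}\qquad(q<j\leq L).$$
For $q\leq j<L$ we have $\lambda(U_{j+1}\setminus U_j)\leq B^{-j}$, by the choice of $\eta$ when $j=q$ and by (\ref{eq_sample}) otherwise.
The \emph{round of duration $j$} at this node has \emph{answer} $R(a)=(c_j(a),c_{j+1}(a))$.
For each $j$ and each possible answer, we create a child carrying $t+j$ and $U_{j+1}\setminus U_j$.
If $b\in D$ belongs to none of the $L-q$ children that $a$ selects, then $b\notin U_L$, so
\begin{equation}\label{eq_resolved}
\zeta(a;f(b))\leq6\eps.
\end{equation}
Give this round the parameter set $\Sigma=\Sigma^j\cup\Sigma^{j+1}$ and the length $\ell=(j+3)h\geq\log|\Sigma|$.
It has $2^{O(h)}$ possible answers. For some standard $\tau'>0$,
\begin{equation}\label{eq_stable}
R\text{ takes at most }2^{\gamma\ell/k}\text{ values on each }\tau'\text{-ball of }\rho_{\zeta,\Sigma}.
\end{equation}

A \emph{branch of $a$} is a path from the root to a leaf along children selected by $a$.
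It is determined by $a$ and its sequence of durations, so $a$ has at most $L^N=2^{o(n)}$ branches. Their leaves carry total measure at most $2^{-n}$.
Let $F(a)$ be the union of the sets $F_D$ along them, so $|F(a)|=2^{o(n)}$. Let $V(a)$ be the closed $\eps$-ball about $a$ for $\rho_{\zeta,F(a)}$.

By Fact \ref{fact_shd}, $V(a)$ is covered by the cores of $2^{o(n)}$ $\psi$-cells over $F(a)$, each core meeting $V(a)$, on whose supports all $\Phi^\pm(x;e)$ with $e\in F(a)$ vary by at most $\eps$.
If $b$ lies in no leaf of $a$, then (\ref{eq_resolved}) holds at some node on a branch of $a$. Hence $\phi(x;b)$ varies by at most $9\eps$ on each of these supports.
Let $\mathcal E$ consist of all these cells, as $a$ varies. The tree has $2^{O(n)}$ nodes, so $|\mathcal E|=2^{O(n)}$.

\smallskip\noindent\emph{Step 2: finitely many branches have large entropy.}
Suppose (a) fails, and let $\mathbf a$ be uniform on $X_0$. Then every $V(a)$ has probability at most $2^{-un+o(n)}$.

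Let $W$ be a function of $\mathbf a$ with Shannon entropy $H(W)<(u-\gamma)n$.
Given $W=w$, call a path \emph{popular} if it is a branch of $\mathbf a$ with conditional probability at least $2^{-\beta n}$.
At most $2^{\beta n+o(n)}$ paths are popular, and the union $F_w$ of their sets $F_D$ obeys the same bound.
Consider the points with $W=w$ all of whose branches are popular.
Taking an $\eps$-net among them for $\rho_{\zeta,F_w}$ covers them by $2^{(d+1)\beta n}$ sets $V(a)$. So they have total probability at most $2^{-un+(d+2)\beta n}$.

By Markov's inequality, the values $w$ with $\Pr[W=w]\geq2^{-(u-\gamma/2)n}$ have total probability at least $\gamma/2u$.
Since $(d+2)\beta<\gamma/2$, the point $\mathbf a$ has an unpopular branch with probability at least $\gamma/3u$.
Select a branch $S$ of $\mathbf a$, unpopular whenever possible. Then $H(S\mid W)\geq\beta\gamma n/3u$.

Iterating, we can select $k$ branches of $\mathbf a$ with joint entropy at least $(u-\gamma)n$.
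Their durations have entropy $o(n)$.
We condition on a suitable value of the durations, and from now on $\mathbf a$ has this conditional law. The $k$ branches then have fixed durations and joint entropy at least $(u-\gamma)n-o(n)$.
Note that along each branch, the parameter set of a round is determined by the earlier answers of that branch alone.

\smallskip\noindent\emph{Step 3: nearly independent rounds.}
Here we use random conditioning, in the manner of \cite{RT}.
Put $\Theta=N^{1/10}$, $p=N^{-1/5}$ and $\Delta=\lfloor N^{1/2}\rfloor$.
By (\ref{eq_vc}) and saturation, we can assign to each round a partition of $X$ into at most $2^{\Theta h}$ parts, so that points in the same part are $\approx_\Sigma$-equivalent.
The \emph{refined answer} $\hat R$ consists of $R(\mathbf a)$ and the part containing $\mathbf a$.

On each of the $k$ branches, mark each position in the sequence of rounds independently with probability $p$.
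The \emph{record} of a round is $\hat R$ if it is marked, and $R$ otherwise.
Choose independent uniform integers $t\in[0,N-\Delta)$ and $s_1,\dots,s_k\in[0,\Delta)$.
Let $Z_t$ consist of the records of the rounds of branch $i$ completed by time $t+s_i$, for all $i$.
Let $R_i$, $\hat R_i$, $j_i$ and $\ell_i$ belong to the next round of branch $i$.
Entropies are computed with the marks and times fixed, and $\E$ averages over these choices.

Fix $i$, $t$ and the offsets other than $s_i$.
Given the records in $Z_t$ of the other branches, $\hat R_{\neq i}$ has entropy $O(\Theta h)$.
By the chain rule, the mutual informations of the successive records of branch $i$ with $\hat R_{\neq i}$, each given those records and its own predecessors, sum to $O(\Theta h)$.
Each round is marked with probability $p$, independently of the other marks, and is the next round with probability at most $L/\Delta$. Therefore
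\begin{equation}\label{eq_indep}
\E\, I(\hat R_i;\hat R_{\neq i}\mid Z_t)=O\Big(\frac{\Theta h}{p\Delta}\Big)=o(h).
\end{equation}

Next, apply the chain rule to $Z_0,Z_1,\dots,Z_{N-\Delta}$.
The rounds within $\Delta+L$ of either end contribute $O(\Delta\Theta h)=o(n)$ to the entropy of the branches, and the refinements contribute $O(pN\Theta h)=o(n)$ on average.
Any other round, of duration $j$ and answer $R$, is the next round for $j$ consecutive values of $t$.
It contributes at most $H(R\mid Z_t)$ for the last such $t$, which is at most the average over all $j$ of them. Thus
\begin{equation}\label{eq_rate}
\E\sum_i\frac{H(R_i\mid Z_t)}{j_ih}\geq u-\gamma-o(1).
\end{equation}

For each value of $Z_t$, the corresponding sum is bounded by a standard constant.
By (\ref{eq_indep}), (\ref{eq_rate}) and Markov's inequality, we may therefore fix the marks and times, and condition on a value of $Z_t$, so that
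$$\sum_iH(\hat R_i)-H(\hat R_1,\dots,\hat R_k)=o(h),\qquad\sum_i\frac{H(R_i)}{\ell_i}\geq u-3\gamma.$$
Here we used $\ell_i\leq(1+3/q)j_ih$. The parameter sets $\Sigma_i$ of these $k$ rounds are now fixed.

\smallskip\noindent\emph{Step 4: extracting the product.}
Let $\iota_i(a)=-\log\Pr[R_i(\mathbf a)=R_i(a)]$.
As $R_i$ has $2^{O(h)}$ values, truncating $\iota_i$ at a suitable standard multiple of $h$ changes its mean $H(R_i)$ by $O(1)$.
Round the truncated $\iota_i/\ell_i$ down to multiples of $\gamma/k$.
By pigeonholing, there are standard $r_i\geq0$ with $\sum_ir_i\geq u-5\gamma$ such that the event $G=\bigcap_iG_i$, where $G_i=\{\iota_i\geq r_i\ell_i\}$, has noninfinitesimal probability.

Choose a point realizing each value of $\hat R_i$. Let $\mathbf a_i$ be the point chosen for $\hat R_i(\mathbf a)$, and $\mu_i$ its law.
Let $E_0$ be the set of values of $(\mathbf a_1,\dots,\mathbf a_k)$ on $G$. Let $g$ send each to a point of $X_0$ producing it, so that $g(\bar a)\approx_{\Sigma_i}a_i$.
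The relative entropy of the joint law with respect to $\prod_i\mu_i$ is $o(h)$, and it is at least $\Pr[G]\log\big(1/(\prod_i\mu_i)(E_0)\big)-1$.
Hence $(\prod_i\mu_i)(E_0)\geq2^{-\kappa}$ for some $\kappa\ll h$.
Project away the coordinates with $r_i\leq2\gamma/k$. This does not decrease the product measure of $E_0$, and we define $g$ on the projection using any lift.

For each remaining $i$, take $N_i=\lceil2^{(r_i-2\gamma/k)\ell_i}\rceil$ independent samples from $\mu_i$.
Let $A_i$ consist of those in $G_i$ that have no other sample from $G_i$ within $\rho_{\zeta,\Sigma_i}$-distance $\tau'$.
By (\ref{eq_stable}), a $\tau'$-ball meets $G_i$ in $\mu_i$-measure at most $2^{-(r_i-\gamma/k)\ell_i}\ll1/N_i$.
So the expected size of $E=E_0\cap\prod_iA_i$ is at least $2^{-\kappa-1}\prod_iN_i$.
Any outcome attaining this has $|A_i|\geq2^{-\kappa-1}N_i$, and is a product of rate at least $u-7\gamma=u'$.
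\end{proof}

\subsection{Passing to a Common Scale}
\begin{lem}\label{lem_rate}
Every product in $X$ has rate at most $d$.
\end{lem}
\begin{proof}
Suppose not. By Lemma \ref{lem_factors}, there is a product of rate greater than $d$ with the largest possible number $k$ of blocks.
Denote its data by $A_i,\Sigma_i,\ell_i,E,g,\kappa$, and its rates by $r_i$.
Fix a standard $\theta>0$ with $2\theta<\min_ir_i$ and $\sum_i(r_i-2\theta)>d$.

Let $A_i^*$ consist of the points of $A_i$ whose fiber in $E$ has density at least $2^{-\kappa}/2k$.
Then $E$ has density at least $2^{-\kappa-1}$ in $\prod_iA_i^*$, and $|A_i^*|\geq2^{-\kappa-1}|A_i|$.
Choose an infinite $Q$ with $\kappa Q^4\leq\min_i\ell_i$, and put $I_0=[\kappa Q^2,\kappa Q^3]$.
Call a subset of a set \emph{large} if its density is at least $2^{-\kappa Q}$.
The \emph{ratio} of an interval is the quotient of its right endpoint by its left.

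\smallskip\noindent\emph{Claim 1.}
Let $A\subseteq A_i^*$ be a block over $\Sigma_i$ of length $\ell$ and rate $r$, and let $0\leq m\leq\ell/2$ be an integer.
Suppose any $2^m$ of its instances separate at most $2^s$ of its points, and let $u'$ be standard with
$$r_i-\theta\leq u'<\st\frac{r\ell-s}{\ell-m}.$$
Then for each integer $h\in I_0$ with $h\ll\ell$, the set $A$ contains a block over $\Sigma_i$ of rate at least $u'$ whose length is a standard multiple of $h$.

\smallskip
Let $\chi,\tau,\Sigma$ be the data of $A$.
Apply Lemma \ref{lem_split} to $\chi$, $\tau/9$ and the uniform measure on $\Sigma$, with $X_0=A$, $n=\ell-m$, and $u$ strictly between $u'$ and the displayed standard part.
The points of $A$ in one cell are separated by the at most $2^m$ instances that cross it, so (a) fails.
We obtain a product $(E',g')$ in $A$, over $\Sigma_i$, of rate at least $u'$.

Substitute its blocks for $A_i$ in the original product. Keep the tuples $(\bar a',a_{\neq i})$ with $\bar a'\in E'$ and $(g'(\bar a'),a_{\neq i})\in E$, and compose $g'$ with $g$.
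By the definition of $A_i^*$, these tuples have density $2^{-o(h)}$. So this is again a product, and its rate exceeds $d$.
By maximality of $k$, the product $(E',g')$ has only one block. Then $g'(E')$ is the block required in Claim 1.

\smallskip
Call a nonempty $A\subseteq A_i^*$ \emph{resilient} on an interval $I$, with witness $(\chi,\tau)$, if the following holds for each integer $m\in I$.
Every large subset of $A$ contains at least $2^{(r_i-2\theta)m}$ points that are $\tau$-separated by at most $2^m$ instances of $\chi$ over $\Sigma_i$.
For a fixed standard witness, this is an internal property.

\smallskip\noindent\emph{Claim 2.}
For each $i$ and standard $R\geq2$ there are a standard $R'\geq2$ and a standard finite set of witnesses as follows.
For every interval $I\subseteq I_0$ of ratio at least $R'$, every large $A\subseteq A_i^*$ has a subset that is resilient, with one of these witnesses, on a subinterval of $I$ of ratio $R$.

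\smallskip
By saturation, it suffices to find such a subset, with any standard witness, when $I$ has infinite ratio.
Choose integers $h_0\gg h_1\gg\cdots$ in $I$, each at infinite ratio from both endpoints.
Claim 1, with $m=0$ and $s=O(1)$, gives a block in $A$ of rate at least $r_i-\theta$ whose length is a standard multiple of $h_0$.

Suppose we have a block in $A$, over $\Sigma_i$, of rate $r\geq r_i-\theta$ and length $\ell$ a standard multiple of $h_j$.
If it is resilient on $[\ell/2R,\ell/2]$, with its own predicate and separation as witness, we are done.
Otherwise, some $m$ in this interval and some large subset violate resilience.
That subset is a block of the same rate, and it satisfies the hypothesis of Claim 1 with $s=(r-\theta)m$. Since
$$\frac{r\ell-(r-\theta)m}{\ell-m}\geq r+\frac\theta{2R},$$
it contains a block of rate at least $r+\theta/3R$ whose length is a standard multiple of $h_{j+1}$.
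Rates of blocks are at most $d$, so this process stops after a standard number of steps. This proves Claim 2.

\smallskip
Put $R_k=2$, and for $i=k,\dots,1$ let $R_{i-1}$ be the $R'$ given by Claim 2 for $i$ and $R_i$.
Begin with a subinterval of $I_0$ of ratio $R_0$, and treat $i=1,\dots,k$ in turn.
By Claim 2, all but a fraction $2^{-\kappa Q}$ of $A_i^*$ can be partitioned into sets, each resilient on some subinterval of the current interval of ratio $R_i$.
By averaging, we can replace $A_i^*$ by one of them while lowering the density of $E$ by at most $2^{-\kappa Q}$. We then pass to its subinterval.

Take an integer $m$ in the last interval, which is contained in all the earlier ones.
By resilience, all but a fraction $2^{-\kappa Q}$ of the $i$th set can be partitioned into sets of size at least $2^{(r_i-2\theta)m}$, each separated by $2^m$ instances over $\Sigma_i$.
Averaging $k$ more times, we find one such set for each $i$ so that $E$ has density at least $2^{-\kappa-2}$ in their Cartesian product.
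Applying $g$ gives at least
$$2^{m\sum_i(r_i-2\theta)-\kappa-2}$$
points that are separated, with a standard gap, by $k2^m$ instances. As $\kappa\ll m$, this contradicts (\ref{eq_vc}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cut}]
Fix $\phi$, $\eps$ and $d<u'<u<C$.
For any infinite $n$ and any $\nu$ with hyperfinite support, apply Lemma \ref{lem_split} with $\eps/9$ and $h=\lfloor\sqrt n\rfloor$.
By Lemma \ref{lem_rate}, alternative (a) always holds.
Take a $1/2$-net, of size $2^{O(n)}$, for the pseudometric given by the cells in $\mathcal E$.
Applying (a) repeatedly to its uncovered points covers it by $O(n2^{un})\leq2^{Cn}$ cores.
The corresponding cells of $\min(1,2\psi)$ have the same supports, and their cores cover $X$.

Thus for every infinite $n$, every $\nu$ has an $(\eps,2^{-n})$-cutting by at most $2^{Cn}$ cells of this predicate, with parameters from its support.
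By underspill and transfer, the same holds for all sufficiently large standard $n$.
\end{proof}

\section{Optimal Cuttings in O-Minimal Fields}\label{sec_omin}
In this section, $T$ is an o-minimal expansion of the theory of real closed fields.
Predicates are uniform limits of finite-valued ones, so Theorem \ref{thm_omin} follows from Lemma \ref{lem_reg} and the following.

\begin{thm}\label{thm_omin_cut}
For each formula $\phi(x;y)$ with $|x|=d$ there are a formula $\psi(x;z)$ and a constant $c$ as follows.
For every $M\vDash T$, finitely supported probability measure $\nu$ on $M^y$, and $0<\delta<1$, the space $M^d$ can be partitioned into at most $c\delta^{-d}$ instances of $\psi$, each crossed by a set of parameters of $\nu$-measure at most $\delta$.
\end{thm}

We refine cells in stages of bounded size.
To avoid losing a constant factor at each stage, we charge cells to vertices of the original arrangement, an idea from Chazelle's cuttings for hyperplanes \cite{Ch}.

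Below, ``connected'' means definably connected and ``compact'' means definable, closed and bounded.
Besides basic o-minimality \cite{vdD}, we use the following.

\begin{fact}\label{fact_omin}\leavevmode
\begin{enumerate}[(i)]
\item \cite{B} Any $m\geq2$ members of a definable family admit a compatible decomposition into $m^{O(1)}$ cylindrical cells, drawn from a definable family independent of $m$.
\item \cite[Chapter 6, \S2]{vdD} If a definable set has closed fibers, its base can be partitioned into finitely many definable pieces over each of which the set is relatively closed.
\item \cite{MS} If $M\preceq M'$ and $M$ is Dedekind complete in $M'$, the trace on $M^d$ of any $M'$-definable set is $M$-definable.
\end{enumerate}
\end{fact}
The pairs in (iii) form an elementary class, so by compactness the traces of a definable family lie in a definable family.

\subsection{Reduction to Hypersurfaces}
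By elementarity, it suffices to treat one model $M$.
A definable subset of $M^d$ is uniformly a Boolean combination of $d+1$ closed sets, so we may assume the sets $\phi(M;b)$ are closed and nonempty.
Let $M'$ be generated over $M$ by a positive infinitesimal $\epsilon$, so that $M$ is Dedekind complete in $M'$. Work in $\Omega=[-1/\epsilon,1/\epsilon]^d$.

Split each atom $b$ of $\nu$ into many equal atoms $y=(b,s)$ with $0<s<\epsilon$, and put
$$H_y=\{a\in\Omega:\dist(a,\phi(M';b))=s\}.$$
Only finitely many level sets of a definable function can meet a given nonempty definable set in its full dimension.
So we can choose the $H_y$ in \emph{general position}: any $j$ of them intersect in dimension at most $d-j$, and any $d+1$ have empty intersection.
We make the atoms as small as needed below, in terms of $\delta$.

If $\Delta\subseteq\Omega$ is connected and $b$ crosses $\Delta\cap M^d$, then $\Delta$ meets every $H_{(b,s)}$.
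By Fact \ref{fact_omin}(iii), it now suffices to partition $\Omega$ into $O(\delta^{-d})$ connected sets from a fixed definable family, each meeting $H_y$ for a set of $y$ of measure at most $\delta$.

\subsection{Tubes}
A \emph{tube} is a set $\{a\in\Omega:\dist(a,K)\leq s\}$ with $K$ compact. Its \emph{wall} is the subset where equality holds.
All the walls we create will together be in general position.
For a set $\sigma$ of walls, $H_\sigma$ is their intersection, with $H_\emptyset=\Omega$.

A \emph{region} $Q$ is a nonempty subset of $\Omega$ given by choosing $\dist\leq s$ or $\dist>s$ for each of finitely many \emph{defining walls}.
Let $\bar Q$ be given by the corresponding weak inequalities. A defining wall \emph{bounds} $Q$ if it meets $\bar Q$.

\begin{defn}
Let $\lambda$ be a measure of mass at most $1$ on a set $D$ of atoms of $\nu$ with $H_y\neq\emptyset$.
A \emph{$(J,L)$-system} for $\lambda$ partitions $D$ into at most $2^{L/2}$ classes. It gives each class $C$ a tube containing $H_y$ for all $y\in C$, and an integer \emph{delay} $j(C)\in[J,L]$.
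Writing $N(a)$ for the union of the classes whose tubes contain $a$, we require:
\begin{enumerate}[(T1)]
\item $\lambda(N(a))\leq2^{-2J}$ for all $a\in\Omega$;
\item if $J\leq j<L$ and $a,a'$ lie in the same tubes of delay at most $j$, then $\lambda(N(a)\setminus N(a'))\leq2^{-j}/4L$;
\item $\sum_C2^{-j(C)}\leq L^5$.
\end{enumerate}
\end{defn}
We also write $j(w)$ for the delay of the class with wall $w$.
Given a system and a region $Q$, let $\kappa(Q)=\sum_\sigma\prod_{w\in\sigma}2^{-j(w)}$, summed over the sets $\sigma$ of $d$ walls of the system with $H_\sigma\cap\bar Q\neq\emptyset$.
Let $v(Q)$ be the $\lambda^d$-measure of the tuples of distinct $y_1,\dots,y_d$ with $\bar Q\cap\bigcap_iH_{y_i}\neq\emptyset$.

\begin{lem}\label{lem_tubes}
There are definable families of \emph{ordinary} and \emph{root} tubes, and integers $A,A'\geq2$, such that for all large $J$ and all $\lambda$ with atoms at most $2^{-2J}/2d$:
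\begin{enumerate}[(i)]
\item there is a $(J,AJ)$-system of ordinary tubes;
\item there is a $(J,A'J)$-system of root tubes. Given a region $Q$ bounded by at most $2^J$ walls, all ordinary, it can be chosen with $\kappa(Q)\leq(A'J)^{5d}(2^{-J}+v(Q))$.
\end{enumerate}
The new walls can be chosen to preserve general position.
\end{lem}
\begin{proof}
(i) Apply Lemma \ref{lem_bracket}(i) to the relation $x\in H_y$, with $\eta=2^{-2J-1}$.
A nonempty cell $\Delta$ of this cutting is contained in at most $d$ of the $H_y$, so $S_\Delta=\{y:H_y\cap\Delta\neq\emptyset\}$ has $\lambda$-measure at most $2^{-2J}$.
Decompose the parameter space into $2^{O(J)}$ cylindrical cells, compatible with all $S_\Delta$ and with the pieces from Fact \ref{fact_omin}(ii) for the family $H_y$.
The classes are the nonempty traces of these cells on $D$. Choose $L=AJ$ so that there are at most $2^{L/2}$ of them.

Each cell $C$ is locally closed. Removing the points near its frontier or far from the origin therefore leaves a compact $C'\supseteq C\cap D$, from a fixed definable family.
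Then $K_C=\bigcup_{y\in C'}H_y$ is compact, being the projection of a compact set.
If $a\in\Delta\cap K_C$ then $C\subseteq S_\Delta$, so the sets $K_C$ satisfy (T1).
Thicken them to tubes, using generic radii so small that no empty intersection becomes nonempty.

Take independent uniform $\xi_C\in[0,1]$. Let $j(C)$ be the least $j\in[J,L)$ with $\xi_C\leq L^32^j\lambda(C)$, or $L$ if there is none.
There are $2^{O(L)}$ possible pairs $(N(a),N(a'))$, and each violates (T2) for a given $j$ with probability at most $e^{-L^2/4}$. Also
\begin{equation}\label{eq_delay}
\E\,2^{-j(C)}\leq L^4\lambda(C)+2^{-L}.
\end{equation}
So (T2) and (T3) hold with probability tending to $1$.

(ii) Decompose $\Omega$ compatibly with the two sides of each wall bounding $Q$, and with the wall itself.
If a cell meets $\bar Q$, the intersection is both closed and open in that cell, so the cell lies in $\bar Q$.
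Thus $\bar Q$ is a union of $2^{O(J)}$ cells $\Delta$ from a fixed family.

Apply the second assertion of Lemma \ref{lem_reg} to each relation $\Delta\cap\bigcap_{i\leq d}H_{y_i}\neq\emptyset$, with error $2^{-J}$ divided by the number of cells.
This produces $2^{O(J)}$ sets from a fixed family.
Repeat the construction of (i), with the cells $C$ compatible with these sets too, and with a suitable $L=A'J$. When thickening, also preserve empty intersections with $\bar Q$.

Apart from boxes of total $\lambda^d$-measure $2^{-J}$, the relation $\bar Q\cap\bigcap_iH_{y_i}\neq\emptyset$ is constant on each $C_1\times\dots\times C_d$.
If the walls of distinct $C_1,\dots,C_d$ meet in $\bar Q$, this relation holds somewhere on their box.
So such boxes have total measure at most $2^{-J}+v(Q)$.
By (\ref{eq_delay}) and independence,
$$\E\,\kappa(Q)\leq L^{4d}(2^{-J}+v(Q))+d(L^4+1)^{d-1}2^{-L/2},$$
and Markov's inequality finishes the proof.
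\end{proof}

\subsection{One Stage}
We will choose $J$ large, and then $J'$ much larger, depending only on $\phi$. Put
$$L=AJ,\qquad L'=A'J',\qquad n=L'+J',\qquad u_k=2^{-(n-L)k}.$$
Suppose $Q$ is a region such that $D(Q)=\{y:H_y\cap Q\neq\emptyset\}$ has $\nu$-measure at most $u_k$.
We build a tree of regions with root $Q$ and levels $0,\dots,n$. Ancestors of a node include the node itself.
Each node $P$ of level $t$ gets a point $a_P\in P$ and a set $D(P)\subseteq D(Q)$ with
\begin{equation}\label{eq_mass}
\nu(D(P))\leq2^{-t}u_k.
\end{equation}

The node $P$ \emph{owns} a system for the measure $2^tu_k^{-1}\nu|_{D(P)}$.
At the root this is a $(J',L')$-system of root tubes, satisfying the bound on $\kappa(Q)$ in Lemma \ref{lem_tubes} whenever it applies.
Elsewhere it is a $(J,L)$-system of ordinary tubes.
A wall $w$ of this system becomes \emph{active} at time $t(w)=t+j(w)$.
The defining walls of $Q$ are called \emph{old}. We regard them as owned by the root, with $t(w)=0$.
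The children of a node of level $t$ are the regions obtained by cutting it along those walls of its ancestors that become active at time $t+1$.

To define the sets $D(\cdot)$, let $P$ have level $t$, and let $N$ refer to its system.
To each descendant $P'$ of level $t+J$, it \emph{hands} the set $N(a_{P'})$.
To each descendant $P'$ of level $t+j$ with $J<j\leq L$, whose parent is $P''$, it hands $N(a_{P'})\setminus N(a_{P''})$.
For the root, read $J',L'$ in place of $J,L$.
Let $D(P')$ be the union of the sets handed to $P'$.

Suppose $P'$ has level $t'$.
By (T1) and (T2), it receives at most $L$ sets of measure at most $2^{-t'}u_k/2L$ from nonroot nodes, and at most one of measure at most $2^{-t'}u_k/2$ from the root. This gives (\ref{eq_mass}).
Nonroot nodes of level less than $J'$ receive nothing, and so own no walls.

\begin{lem}\label{lem_cross}
Each leaf $P$ meets $H_y$ for a set of $y$ of measure at most $u_{k+1}$.
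\end{lem}
\begin{proof}
Let $a\in P\cap H_y$, let $P_t$ be the ancestor of $P$ at level $t$, and take $t$ largest with $y\in D(P_t)$.
Suppose $0<t\leq n-L$. Then $a$ and $a_{P_{t+L}}$ lie in the same tubes of $P_t$, so $y\in N(a_{P_{t+L}})$.
Thus $P_t$ hands $y$ to some later $P_{t'}$, a contradiction.
The case $t=0$ is excluded in the same way, as $L'\leq n$.
So $t>n-L$, and summing (\ref{eq_mass}) over these levels gives $2^{L-n}u_k$.
\end{proof}

A \emph{face} of a region $P$ is a set $\sigma$ of defining walls with $H_\sigma\cap\bar P\neq\emptyset$.
Let $m(P)\geq1$ count the faces, and let $m_O(P)$ count those containing a wall from a set $O$.

\begin{lem}\label{lem_count}
For suitable $J$ and all sufficiently large $J'$, the following hold, with sums over the leaves and $\Gamma=2^{J'/8}$:
\begin{enumerate}[(i)]
\item $\sum_Pm(P)\leq\Gamma2^{dn}\big(2^{-J'}m(Q)+\kappa(Q)\big)$;
\item $\sum_Pm_O(P)\leq\Gamma2^{dn-J'}m(Q)$, if $O$ consists of the old walls and the walls of the root's system;
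\item $\sum_Pm_O(P)\leq\Gamma2^{dn-J'}m_O(Q)$, for any set $O$ of old walls.
\end{enumerate}
\end{lem}
\begin{proof}
Call a set $\sigma$ of walls a \emph{simplex} if its owners lie on one branch and $H_\sigma\cap\bar P\neq\emptyset$, where $P$ is the deepest owner (the root if $\sigma=\emptyset$).
The \emph{level} of $\sigma$ is that of $P$. Define
$$\omega_t(\sigma)=2^{-dt}\prod_{w\in\sigma}2^{-\max(0,\,t(w)-t)}.$$
This is nonincreasing in $t$, since $|\sigma|\leq d$.

Let $P$ have level $t$, and let $\sigma$ be a set of walls owned by ancestors of $P$, with $H_\sigma\cap\bar P\neq\emptyset$.
\emph{Complete} $\sigma$ in $P$ to a simplex $\sigma'$, by adding defining walls of $P$ for as long as this intersection stays nonempty.
Then $\omega_t(\sigma')=\omega_t(\sigma)$.
By maximality, $H_{\sigma'}\cap\bar P$ is closed and open in $H_{\sigma'}$, so $\bar P$ contains a component of $H_{\sigma'}$.
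The number of components is uniformly bounded. A point lies on at most $d$ walls, and so in at most $2^d$ sets $\bar P$ of each level.
Hence $\sigma'$ and $t$ determine $(P,\sigma)$ up to $c_0$ possibilities, where $c_0$ is independent of $J$ and $J'$.

If a simplex $\sigma$ has positive level, define its \emph{predecessor} by deleting one wall of its deepest owner $P$ and completing in $P$.
By (T3), for fixed $\sigma'$ and $t$, the simplices $\sigma$ of level $t$ with predecessor $\sigma'$ satisfy
\begin{equation}\label{eq_pivot}
\sum_\sigma\omega_t(\sigma)\leq c_0L^5\,\omega_t(\sigma').
\end{equation}

Start from a simplex of level $t>0$ and take predecessors.
While the level exceeds $t-J$, each step deletes a wall whose owner has level greater than $t-J$. It adds only walls active by time $t$, whose owners have level at most $t-J$.
So the level drops by at least $J$ within $d$ steps.
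Thus each simplex is the end of a unique chain $\sigma_0,\dots,\sigma_r$, each term the predecessor of the next, with $r\leq2dn/J$, with $\sigma_0$ of level $0$, and with the other levels satisfying $J'\leq t_1\leq\dots\leq t_r\leq n$.
Fix $\sigma_0$, apply (\ref{eq_pivot}) and monotonicity along the chains, and sum over the sequences of levels. The simplices $\sigma$ whose chains begin at $\sigma_0$ satisfy
\begin{equation}\label{eq_chain}
\sum_\sigma\omega_n(\sigma)\leq\Gamma_0\,\omega_{J'}(\sigma_0),\qquad
\Gamma_0=\sum_{r\leq2dn/J}\binom{n+r}r(c_0L^5)^r=2^{O(n\log J/J)}.
\end{equation}
Since $n=(A'+1)J'$, we can fix $J$ so that $\Gamma_0\leq2^{J'/10}$ for all large $J'$.

A simplex $\sigma_0$ of level $0$ is the union of a face of $Q$ and some number $i\leq d$ of walls of the root's system. It has $\omega_{J'}(\sigma_0)=2^{-(d-i)J'}\omega_0(\sigma_0)$.
Separating the case $i=d$ and using (T3),
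$$\sum_{\sigma_0}\omega_{J'}(\sigma_0)\leq\kappa(Q)+2^{-J'}(1+L'^5)^dm(Q).$$
Completing a face of a leaf gives a simplex with $\omega_n=2^{-dn}$, so $\sum_Pm(P)\leq c_02^{dn}\sum_\sigma\omega_n(\sigma)$. This proves (i) for large $J'$.

In (ii) and (iii), the walls in $O$ are never deleted on passing to a predecessor, and they are active by time $L'$.
For simplices containing such a wall, even $2^{\max(0,t-L')}\omega_t$ is nonincreasing in $t$.
Using this weight in the proof of (\ref{eq_chain}) gives
$$\sum_{\sigma\cap O\neq\emptyset}\omega_n(\sigma)\leq2^{-J'}\Gamma_0\sum_{\sigma_0\cap O\neq\emptyset}\omega_0(\sigma_0).$$
The last sum is at most $(1+L'^5)^dm(Q)$ in case (ii), and at most $(1+L'^5)^dm_O(Q)$ in case (iii).
\end{proof}

\subsection{Iterating the Construction}
\begin{proof}[Proof of Theorem \ref{thm_omin_cut}]
Fix $J'$ large enough for Lemma \ref{lem_count}, and so that
$$n>L,\qquad n2^L\leq2^{J'},\qquad G:=2\Gamma2^{dL}L'^{5d}\leq2^{J'/4}.$$
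Start with $\mathcal Q_0=\{\Omega\}$. Let $\mathcal Q_{k+1}$ consist of the leaves obtained by running one stage in each region of $\mathcal Q_k$, as Lemma \ref{lem_cross} permits.

Call a region of $\mathcal Q_k$ \emph{fresh} if it is bounded only by ordinary walls created in the latest stage.
At most $n2^L$ of these define the region, so the bound on $\kappa(Q)$ in Lemma \ref{lem_tubes} applies to fresh regions.
For the others, $\kappa(Q)\leq L'^{5d}$ by (T3).
Any $d$ distinct $H_y$ meet in boundedly many points, each lying in at most $2^d$ of the sets $\bar Q$. Hence
$\sum_{Q\in\mathcal Q_k}v(Q)\leq c_1u_k^{-d}$ for a constant $c_1$.

Let $\alpha_k=u_k^d\sum_{Q\in\mathcal Q_k}m(Q)$, and let $\beta_k$ be $u_k^d$ times the number of regions in $\mathcal Q_k$ that are not fresh.
Parts (i) and (ii) of Lemma \ref{lem_count} give
$$\alpha_{k+1}\leq G(2^{-J'}\alpha_k+\beta_k+c_1),\qquad\beta_{k+1}\leq G2^{-J'}\alpha_k,$$
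with $\alpha_0=1$ and $\beta_0=0$.
So $\alpha_{k+1}\leq\frac14\alpha_k+\frac14\alpha_{k-1}+Gc_1$ for $k\geq1$, and $\alpha_k$ is bounded in terms of $\phi$ alone.

Stop at the first $k$ with $u_k\leq\delta$. It remains to cut the regions into cells of bounded complexity.
Apply part (iii) of Lemma \ref{lem_count} to each of the last $j$ stages.
The number of regions in $\mathcal Q_k$ bounded by a wall created before those stages is then at most
$$(G2^{-J'})^j\alpha_{k-j}u_k^{-d}=O(2^{-j}\delta^{-d}).$$
Each stage adds boundedly many defining walls to a region, so every other region is bounded by $O(j)$ walls.

For each region $P$, decompose $\Omega$ compatibly with the walls bounding $P$ and their sides.
As in the proof of Lemma \ref{lem_tubes}(ii), a cell meeting $P$ lies in $\bar P$. The other defining walls miss $\bar P$, so the cell lies in $P$.
By Fact \ref{fact_omin}(i), this partitions $\Omega$ into
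$$\sum_{j\geq0}O(2^{-j}\delta^{-d})\,(j+2)^{O(1)}=O(\delta^{-d})$$
connected cells from a fixed definable family.
Each meets $H_y$ for a set of $y$ of measure at most $u_k\leq\delta$, as required.
\end{proof}

\end{document}
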